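\documentclass[1p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Ch}{\widehat{\mathbb C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{On the exceptional values of the Gauss maps of complete space-like stationary surfaces in $\R^{3,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gauss map $(\psi_1,\psi_2)$ of a nonflat complete space-like stationary surface in $\R^{3,1}$ is known to satisfy Fujimoto's theorem for minimal surfaces in $\R^4$. We show, with no assumption on the Gauss image, that it obeys strictly stronger laws in both borderline cases of that theorem. If $\psi_1$ omits three values, then the exceptional values of $\psi_2$ can accumulate only at their conjugates. Hence, if one component has non-dense image, the other omits at most two values, and we construct a complete surface showing that two is optimal. If both components omit four values, then the two four-punctured spheres are commensurable or mirror images of each other. These restrictions all fail in $\R^4$.
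\end{abstract}

\begin{keyword}
Bernstein problem \sep space-like \sep stationary \sep Gauss map \sep exceptional value \sep commensurable.
\MSC[2020] 53A10 \sep 53C42 \sep 30D35 \sep 30F45 \sep 32W05.
\end{keyword}

\maketitle
\tableofcontents

\section{Introduction}

Bernstein's theorem \cite{Be} allows no entire minimal graphs in $\R^3$ other than planes. It is the first of many results in which a restriction on the Gauss map forces a complete surface of zero mean curvature to be flat. Nirenberg conjectured that it suffices for the Gauss map to miss an open set, and R. Osserman \cite{O} proved this. F. Xavier \cite{Xa} then showed that a nonflat complete minimal surface omits at most six values. H. Fujimoto \cite{F} lowered the bound to four, which is attained by the examples of K. Voss \cite{V}.

For a minimal surface in $\R^4$, the generalized Gauss map is a pair $(\psi_1,\psi_2)$ of holomorphic maps to the Riemann sphere $\Ch$ (see \cite{HO}). Throughout the paper, $E_i$ denotes the set of values omitted by $\psi_i$, and $q_i$ denotes its cardinality.

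\begin{thm}[\cite{F}]\label{fuj}
For a complete minimal surface in $\R^4$ with $\psi_1$ and $\psi_2$ nonconstant, either $\min\{q_1,q_2\}\le3$ or $q_1=q_2=4$.
\end{thm}

This is optimal (see also \cite{AAIK}). Indeed both borderline cases are very flexible, as we recall in \S\ref{punct}:
\begin{itemize}
\item $\psi_1$ can omit three values while $\psi_2$ is bounded;
\item $E_1$ and $E_2$ can be any two sets of four points.
\end{itemize}

A space-like surface in the Minkowski space $\R^{3,1}$ is called \emph{stationary} if its mean curvature vanishes. Its Gauss map is again a pair of meromorphic functions. Here $\psi_1$ and $\bar\psi_2$ are the two null directions of the normal plane, so that
\begin{equation}\label{con}
\psi_1\ne\bar\psi_2\quad\text{everywhere}.
\end{equation}
Ma--Wang--Wang \cite{MWW} raised the problem of finding the Lorentzian counterpart of Fujimoto's theorem, and Ou--Cheng--Yang obtained the following.

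\begin{thm}[\cite{OCY}]\label{ocy}
The conclusion of Theorem \ref{fuj} holds for complete space-like stationary surfaces in $\R^{3,1}$ with $\psi_1$ and $\psi_2$ nonconstant.
\end{thm}

Their proof passes to a dual minimal surface in $\R^4$ and thereby discards \eqref{con}. They use \eqref{con} to get stronger results when $\psi_2$ is a rational function of $\psi_1$, and L. Ou \cite{Ou} extended this to ramification and unicity theorems. Since minimal surfaces in $\R^3$ attain $q_1=q_2=4$, both papers regard such an extra hypothesis as necessary for any improvement of Theorem \ref{ocy}.

We show that \eqref{con} alone changes both borderline cases. The first result concerns three omitted values.

\begin{thm}\label{A}
Let $M$ be a nonflat complete space-like stationary surface in $\R^{3,1}$, and suppose that $\psi_1$ omits three distinct values $a_1,a_2,a_3$. Then $E_2$ has no accumulation point outside $\{\bar a_1,\bar a_2,\bar a_3\}$.

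More precisely, normalize these values to $0,1,\infty$ by a Lorentz transformation. Then for $0<\delta<\frac12$, at most $C(\log\frac1\delta)^{10}$ points of $E_2$ have chordal distance greater than $\delta$ from $\{0,1,\infty\}$. Here $C$ is an absolute constant.
\end{thm}

In particular $E_2$ is at most countable, and we get a Bernstein type theorem that is false in $\R^4$.

\begin{cor}\label{cor}
Let $M$ be a nonflat complete space-like stationary surface in $\R^{3,1}$. If one component of the Gauss map omits uncountably many values, for instance if its image is not dense, then the other omits at most two values.
\end{cor}

In all the nonflat complete degenerate examples of \cite{OCY}, each component omits at most four values. One might therefore suspect that the hypothesis of Corollary \ref{cor} is never satisfied. However, Nirenberg's statement fails for a single component, and the number two is optimal.

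\begin{thm}\label{B}
There is a nonflat complete space-like stationary immersion of the unit disc into $\R^{3,1}$ such that $|\psi_2|<1$ and $\psi_1$ omits $0$ and $\infty$.
\end{thm}

The other borderline case turns out to be rigid. Call two Riemann surfaces \emph{commensurable} if they have a common finite unramified holomorphic covering.

\begin{thm}\label{C}
Let $M$ be a nonflat complete space-like stationary surface in $\R^{3,1}$ with $q_1=q_2=4$. Then either $E_2=\overline{E_1}$, or $\Ch\setminus E_1$ and $\Ch\setminus E_2$ are commensurable. In particular, for a given $E_1$ only countably many cross-ratios are possible for $E_2$.
\end{thm}

Theorems \ref{A} and \ref{C} lie at the critical exponent of Fujimoto's method, where the Schwarz lemma alone gives no contradiction. Completeness there requires the components that omit three or four values to be close to universal covering maps, and we measure how far \eqref{con} prevents this. The tools are as follows.
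\begin{itemize}
\item In \S\ref{crit} we convert any such deficit into a divergent curve of finite length. We use the classical length--area method and the twisted $\bar\partial$-estimate of Ohsawa--Takegoshi \cite{OT} (see also \cite{Ber}).
\item The deficit comes from a degree argument in \S\ref{three}, and from Ratner's orbit closure theorem \cite{R} in \S\ref{four}.
\item Theorem \ref{B} is proved in \S\ref{bounded} by an inductive construction in the tradition of Jorge--Xavier \cite{JX} and Nadirashvili \cite{Na}. It uses the Riemann--Hilbert deformations of Alarc\'on--Forstneri\v c \cite{AF}, iterated in the manner of a Riesz product.
\end{itemize}

We do not determine whether $q_1=3$ is compatible with $q_2\ge5$. By Theorem \ref{A}, an example with very large $q_2$ would have most of $E_2$ close to $\overline{E_1}$. It would be interesting to know whether such examples exist.

\section{The Weierstrass data and a criterion for incompleteness}

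\subsection{The Weierstrass representation}

We recall some facts from \cite{MWW,OCY}. A simply connected nonflat space-like stationary surface is given by
\[
\mathbf x=\re\int\big(\psi_1+\psi_2,\,-i(\psi_1-\psi_2),\,1-\psi_1\psi_2,\,1+\psi_1\psi_2\big)\,dh .
\]
Here $\psi_1,\psi_2$ are meromorphic and satisfy \eqref{con}. The holomorphic $1$-form $dh$ vanishes exactly at their poles, with the same orders. Conversely, any such data define a space-like stationary immersion. Up to a constant factor its metric is
\begin{equation}\label{ds}
ds=|\psi_1-\bar\psi_2|\,|dh|,
\end{equation}
which is flat if either $\psi_i$ is constant. Every M\"obius transformation $\mathcal M$ is induced by a Lorentz transformation, which replaces $(\psi_1,\bar\psi_2)$ by $(\mathcal M\psi_1,\mathcal M\bar\psi_2)$. The reflection $x_2\mapsto-x_2$ exchanges $\psi_1$ and $\psi_2$.

Passing to the universal cover preserves completeness and the sets $E_i$. By Picard's theorem we may therefore assume, in Theorems \ref{A} and \ref{C}, that $M$ is the unit disc $\D$ and that both $\psi_i$ are nonconstant.

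We write $[a,b]=|a-b|(1+|a|^2)^{-1/2}(1+|b|^2)^{-1/2}\le1$ for the chordal distance. A \emph{potential} of a meromorphic function $\psi$ on $\D$ is a function $s=\frac12\log(|f_0|^2+|f_1|^2)$, where $\psi=f_1/f_0$ and $f_0,f_1$ are holomorphic without common zeros. It is unique up to adding a harmonic function. By \eqref{ds}, there are potentials $s_i$ of $\psi_i$ such that
\begin{equation}\label{upper}
ds=[\psi_1,\bar\psi_2]\,e^{s_1+s_2}|dz|\le e^{s_1+s_2}|dz| .
\end{equation}

\subsection{Holomorphic maps into punctured spheres}\label{punct}

Equip $\D$ with the metric $\rho|dz|$ of curvature $-1$, where $\rho=2/(1-|z|^2)$. The symbols $\Delta$, $\nabla$, $dA$, $d(\cdot,\cdot)$ and the balls $D(z,R)$ refer to this metric. Thus
\[
\Delta=(1-|z|^2)^2\partial\bar\partial,\qquad \Delta\log\rho=1 .
\]
Let $|d\psi|$ be the norm of the differential of $\psi$ as a map to the round unit sphere. A potential of $\psi$ satisfies
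\[
\Delta s=\alpha:=\tfrac12|d\psi|^2 .
\]

Let $E\subset\Ch$ consist of $q\ge3$ points, and put
\[
X=\Ch\setminus E,\qquad \ell_E(w)=1+\sum_{a\in E}\log\frac1{[w,a]}\ \ge1 .
\]
The hyperbolic metric of $X$ has area $2\pi(q-2)$. Its length element is $\lambda_X$ times the round one. The asymptotics at a puncture (see \cite{Ne}) give, with constants depending on $E$,
\begin{equation}\label{cusp}
\lambda_X\asymp e^{\ell_E}/\ell_E,\qquad d_X(w,w')\le\log\ell_E(w)+\log\ell_E(w')+C .
\end{equation}
Moreover $\dist(w,E)\asymp e^{-\ell_E(w)}$, and near $E$ the round gradient of $\ell_E$ has norm $\asymp e^{\ell_E}$.

Let $\pi:\D\to X$ be a universal covering. A holomorphic map $\psi:\D\to X$ can be written as $\pi\circ B$. Its \emph{deficit} is
\[
\tau=1-\frac{\rho(B)^2|B'|^2}{\rho^2}.
\]
By the Schwarz--Pick lemma $0\le\tau\le1$, and $\tau$ vanishes at a point only if $B$ is an automorphism.

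\begin{lem}\label{basic}
Put $\ell=\ell_E\circ\psi$. There are positive constants $c,C,L_0$, depending only on $E$, such that:
\begin{enumerate}
\item[(1)] $\Delta\ell=q\alpha$ and $\alpha\le C\ell^2e^{-2\ell}$;
\item[(2)] $|\nabla\ell|^2\ge c(1-\tau)\ell^2$ wherever $\ell\ge L_0$;
\item[(3)] for each potential $s$ of $\psi$ there is a function $t$ such that $t-\log\rho(B)$ is harmonic,
\[
\Delta t=1-\tau,\qquad (q-2)s=t+\log\ell+O(1).
\]
\end{enumerate}
\end{lem}

\begin{proof}
The function $\log(1/[\psi,a])-s$ is harmonic wherever $\psi\ne a$, so $\ell-qs$ is harmonic. The rest of (1), and (2), follow from $|d\psi|^2=(1-\tau)\lambda_X(\psi)^{-2}$ and the asymptotics above.

For (3), rotate the sphere so that $\infty\in E$. Then
\[
\rho(B)=\lambda_X(\psi)\,\frac{2|\pi'(B)|}{1+|\psi|^2}.
\]
Both $\log|\pi'(B)|$ and $\log(1+|\psi|^2)-2s$ are harmonic. By \eqref{cusp}, $\log\rho(B)$ therefore equals $(q-2)s-\log\ell$ up to a harmonic function and a bounded one. Finally, $\Delta\log\rho(B)=1-\tau$.
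\end{proof}

\noindent{\bf Remark.} For any $\psi_1,\psi_2$ on $\D$ and any potentials, $e^{s_1+s_2}|dz|$ is the metric of a minimal surface in $\R^4$ with Gauss map $(\psi_1,\psi_2)$ (see \cite{HO}). By (3), a universal covering map has a potential with $(q-2)s\ge\log\rho$. So the metric can be made complete if $\psi_1$ covers a thrice-punctured sphere and $\psi_2(z)=z$. The same holds if the two components cover arbitrary four-punctured spheres. These are the Euclidean examples mentioned in the introduction.

\subsection{A criterion for incompleteness}\label{crit}

\begin{pro}\label{inc}
Let $s$ be smooth on $\D$, and let $Z\subset\D$ be closed and discrete. Suppose that there are $v\in C^2(\D\setminus Z)$ and a continuous function $\kappa:\D\setminus Z\to(0,1]$ such that
\[
\Delta v\le1-\kappa,\qquad e^{s}\le\kappa e^{v}.
\]
Then the metric $e^s|dz|$ is incomplete.
\end{pro}

\begin{proof}
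In this proof, area integrals are taken with respect to Lebesgue measure. Fix $z_0\notin Z$ and $0<\ep<1$, and put
\[
\eta=1-|z|^2,\qquad \Phi=\log\rho-v+\log(|z-z_0|^2+\ep).
\]
Then $\eta\Phi_{z\bar z}\ge\kappa/\eta$. The formal adjoint of $\bar\partial$ in $L^2(e^{-\Phi})$ is $-\delta$, where $\delta f=f_z-\Phi_zf$. For $f\in C_c^2(\D\setminus Z)$, integration by parts gives
\[
\int\eta|\delta f|^2e^{-\Phi}=\int\Big(\eta|f_{\bar z}|^2+(\eta\Phi_{z\bar z}-\eta_{z\bar z})|f|^2-2\re(\eta_{\bar z}\,\bar f\,\delta f)\Big)e^{-\Phi}.
\]
We have $\eta_{z\bar z}=-1$, $|\eta_{\bar z}|\le1$ and $2|f||\delta f|\le\frac\kappa\eta|f|^2+\frac\eta\kappa|\delta f|^2$. Hence
\[
\int|f|^2e^{-\Phi}\le2\int\frac\eta\kappa|\delta f|^2e^{-\Phi}.
\]

Choose $\vartheta\in C_c^\infty(\D\setminus Z)$ equal to $1$ near $z_0$. By the last inequality and the Hahn--Banach theorem, there is a solution of $\bar\partial u=\bar\partial\vartheta$ on $\D\setminus Z$ with
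\[
\int|u|^2\frac\kappa\eta e^{-\Phi}\le2\int|\vartheta_{\bar z}|^2e^{-\Phi}.
\]
The right side is bounded independently of $\ep$. Since $e^s\le\kappa e^v$, we obtain
\[
\int\frac{|u|^2e^{s}}{|z-z_0|^2+\ep}\le C .
\]
For small $\ep$ this excludes $u=\vartheta$. Thus $g=\vartheta-u$ is a nonzero holomorphic function on $\D\setminus Z$ with $\int|g|^2e^s<\infty$. Being locally square integrable, $g$ extends across $Z$.

Let $F$ be a primitive of $g^2$. The coarea formula gives
\[
\int_\R\Big(\int_{\{\re F=a\}}e^s|dz|\Big)da=\int|g|^2e^s<\infty .
\]
So some nonempty regular level set of $\re F$ has finite length. By the maximum principle it contains no closed curve, and hence it contains a divergent curve.
\end{proof}

\section{Stationary surfaces with three exceptional values}\label{three}

In this section $E=\{0,1,\infty\}$ and $X=\Ch\setminus E$. We consider nonconstant holomorphic maps $\psi_1=\pi\circ B:\D\to X$ and $\psi_2:\D\to\Ch$ satisfying \eqref{con}, and we assume that $\psi_2$ omits at least three values. The constants $c,C,c_0,\dots$ are absolute, whereas $O(1)$ may depend on the maps.

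Let $\tau$ be the deficit of $\psi_1$, and put
\[
Z=\psi_2^{-1}(E),\qquad \alpha_i=\tfrac12|d\psi_i|^2,\qquad \ell_i=\ell_E\circ\psi_i .
\]
On $\D\setminus Z$ define
\[
\nu=\frac{|\nabla\ell_2|^2}{\ell_2^2},\qquad \mu=\alpha_2+\nu .
\]
There we have $\Delta\ell_2=3\alpha_2$, and so
\begin{equation}\label{logl}
\Delta\log\ell_2\le3\alpha_2-\nu .
\end{equation}

\subsection{The deficit forced by $\psi_1\ne\bar\psi_2$}

The density $\mu$ measures how fast $\psi_2$ moves, and we need a smoothed version of it. The Green function of $2-\Delta$ is $G=\frac1{2\pi}Q_1(\cosh d)$, where $Q_1$ is the Legendre function of the second kind. It satisfies $G\ge ce^{-2d}$. Put
\[
p(z)=\int_\D G(z,\cdot)\,\mu\,dA .
\]

\begin{lem}\label{smooth}
On $\D\setminus Z$ the function $p$ is smooth, $\Delta p=2p-\mu$, and $0\le p\le\log\ell_2+O(1)$.
\end{lem}

\begin{proof}
Since $\psi_2$ omits three values, Lemma \ref{basic}(1) shows that $A=\sup\alpha_2$ is finite. By \eqref{logl}, the positive function $f=\log\ell_2+2A$ satisfies $(2-\Delta)f\ge\mu$. It tends to $+\infty$ at $Z$.

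Choose $\mu_n\in C_c^\infty(\D\setminus Z)$ with $0\le\mu_n\uparrow\mu$. The corresponding integrals $p_n$ are bounded and vanish at infinity, so $p_n\le f$ by the maximum principle. Now let $n\to\infty$ and apply elliptic regularity.
\end{proof}

The next lemma is the only place in this section where \eqref{con} is used. It says that $\psi_1$ cannot be close to a covering map where $\psi_2$ is close to a constant.

\begin{lem}\label{key}
On $\D\setminus Z$ we have $\tau+p\ge c\,(\ell_1\ell_2)^{-5}$.
\end{lem}

\begin{proof}
After composing with automorphisms of $\D$, we may assume that the point considered is $0$, that $B(0)=0$ and that $B'(0)\ge0$. Put $w_0=\overline{\psi_2(0)}\in X$. By \eqref{cusp} there is $\zeta\in\pi^{-1}(w_0)$ with
\[
d(0,\zeta)\le R:=\log\big(\ell_1(0)\ell_2(0)\big)+C .
\]
The Schwarz--Pick lemma for $B(z)/z$ gives $|B(z)-z|\le2\tau(0)/(1-|z|)$. Hence there is $c_0>0$ such that $\tau(0)\le c_0e^{-2R}$ implies
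\begin{equation}\label{near}
d(B(z),z)\le\tfrac12\qquad\text{on }\overline{D(0,R+2)} .
\end{equation}
If $\tau(0)>c_0e^{-2R}$ we are done, so assume \eqref{near}.

Let $U$ be the round disc with centre $w_0$ and radius $r=c_1e^{-\ell_2(0)}$. For small $c_1$, we have $U\subset X$ and $|\ell_E-\ell_2(0)|\le1$ on $U$. Also, the branch of $\pi^{-1}$ on $U$ that sends $w_0$ to $\zeta$ takes values in $D(\zeta,1)$.

We claim that $\bar\psi_2$ does not map $\overline{D(0,R+2)}$ into $U$. Otherwise $\widetilde B=\pi^{-1}\circ\bar\psi_2$ maps this ball into $D(\zeta,1)$. On the circle $\partial D(\zeta,2)$, deform $B$ to the identity and $\widetilde B$ to the constant $\zeta$ along geodesics. By \eqref{near}, the first homotopy stays outside $D(\zeta,\frac32)$, while the second stays inside $D(\zeta,1)$. Thus $B-\widetilde B$ has winding number $1$ on this circle, and so it has a zero. This contradicts \eqref{con}.

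Let $y=\dist(\bar\psi_2,w_0)/r$, using the round distance, and let
\[
\Omega=D(0,R+3)\cap\{\tfrac12<y<1\}.
\]
By the claim, every level $\{y=a\}$ with $\frac12<a<1$ meets $D(0,R+2)$. If $a$ is a regular value, a component of this level in $D(0,R+3)$ that meets $D(0,R+2)$ is of one of two kinds.
\begin{itemize}
\item It is closed. Then $\bar\psi_2$ maps it onto the circle of radius $ar$ about $w_0$, so the integral of $|\nabla y|=|d\psi_2|/r$ along it is at least $c$.
\item It reaches $\partial D(0,R+3)$. Then its length is at least $1$.
\end{itemize}
One of the two kinds occurs for a set of values $a$ of measure at least $\frac14$. By the coarea formula, either $\int_\Omega|\nabla y|^2dA\ge c$ or $\int_\Omega|\nabla y|\,dA\ge\frac14$. Since $\Omega$ has area at most $Ce^R$, in both cases
\[
\int_\Omega|\nabla y|^2dA\ge ce^{-R}.
\]
The asymptotics of $\ell_E$ give $\mu\ge c|d\psi_2|^2e^{2\ell_2}/\ell_2^2$. So $\mu\ge c|\nabla y|^2/\ell_2(0)^2$ on $\Omega$, and therefore
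\[
p(0)\ge c\,e^{-2R}e^{-R}\ell_2(0)^{-2}\ge c\big(\ell_1(0)\ell_2(0)\big)^{-5}.\qedhere
\]
\end{proof}

By Lemma \ref{basic}(1), $\alpha_1\le C\ell_1^{-5}$. Lemma \ref{key} therefore provides an absolute constant $\Lambda\ge1$ such that $S:=\ell_1+\Lambda\ell_2^5$ satisfies
\begin{equation}\label{base}
\frac{3\alpha_1}{S}\le\frac{\tau+p}2 .
\end{equation}

\begin{lem}\label{Pi}
There is $c_2\in(0,1]$ such that, on $\D\setminus Z$,
\[
\Pi:=\frac{\tau+p}2+\frac{|\nabla\ell_1|^2}{2S^2}\ge c_2\,\ell_2^{-10}.
\]
\end{lem}

\begin{proof}
Where $\ell_1\le L_0$, this follows from Lemma \ref{key}. Where $\ell_1\ge L_0$, Lemma \ref{basic}(2) and $S\le(1+\Lambda)\ell_1\ell_2^5$ give $\Pi\ge\frac\tau2+c(1-\tau)\ell_2^{-10}$.
\end{proof}

\subsection{Exceptional values of the second component}

\begin{proof}[Proof of Theorem \ref{A}]
Suppose that $\psi_2$ omits a set $E'$ of $N\ge5$ points, each at chordal distance greater than $\delta$ from $E$. We show that $ds$ is incomplete if $N\ge C(\log\frac1\delta)^{10}$ with $C$ large.

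\emph{Step 1: using the omitted values.} Put $Y=\Ch\setminus E'$ and
\[
V=\{w:[w,a]>\delta/2\text{ for all }a\in E\}.
\]
For $a\in E$, the disc $\{[w,a]<\delta\}$ lies in $Y$. By the Schwarz--Pick lemma, the disc $\{[w,a]\le\delta/2\}$ has area at most $4\pi/3$ in the hyperbolic metric of $Y$. Thus $V\cap Y$ has area at least $2\pi(N-4)>N$. Choose $\theta\in C_c^\infty(V\cap Y)$ with $0\le\theta\le1$ and $\int\theta\,dA_Y=N$.

The measure $\frac{2\pi}N\theta\,dA_Y-\frac12dA_{\mathbb S^2}$ has total mass zero. So it equals $(\Delta_{\mathbb S^2}P)\,dA_{\mathbb S^2}$ for a smooth function $P$ on the sphere. Applying the Schwarz--Pick lemma to $\psi_2:\D\to Y$, we get
\begin{equation}\label{P}
\Delta(P\circ\psi_2)\le\frac{2\pi}N\,\theta(\psi_2)-\alpha_2 .
\end{equation}

\emph{Step 2: the comparison metric.} Let $s_1,s_2$ be as in \eqref{upper}. Let $t$ be the function given by Lemma \ref{basic}(3) for $s_1$. On $\D\setminus Z$ define
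\[
v=t+\log S+46\log\ell_2-p+s_2+155\,P\circ\psi_2+K,
\]
with a constant $K$ to be chosen. From $S\ge\Lambda\ell_2^5$ we obtain
\[
\frac{\Delta S}S\le\frac{3\alpha_1}S+15\alpha_2+20\nu,\qquad
\frac{|\nabla S|^2}{S^2}\ge\frac{|\nabla\ell_1|^2}{2S^2}-25\nu .
\]
Together with \eqref{logl} and Lemma \ref{smooth}, this gives
\begin{align*}
\Delta v\le{}&(1-\tau)+\Big(\frac{3\alpha_1}S-\frac{|\nabla\ell_1|^2}{2S^2}+15\alpha_2+45\nu\Big)+46(3\alpha_2-\nu)\\
&+(\alpha_2+\nu-2p)+\alpha_2+155\,\Delta(P\circ\psi_2).
\end{align*}
The terms in $\nu$ cancel, and the terms in $\alpha_2$ add up to $155\alpha_2$. By \eqref{base} and \eqref{P},
\[
\Delta v\le1-\Pi+\frac{310\pi}N\,\theta(\psi_2).
\]

\emph{Step 3: conclusion.} Where $\theta(\psi_2)\ne0$ we have $\ell_2\le1+3\log(2/\delta)$. So if $N\ge C(\log\frac1\delta)^{10}$ with $C$ large, Lemma \ref{Pi} yields
\[
\Delta v\le1-\kappa,\qquad \kappa:=\tfrac12c_2\,\ell_2^{-10}.
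\]
On the other hand, $t+\log S\ge t+\log\ell_1=s_1+O(1)$, and $P$ is bounded. By Lemma \ref{smooth},
\[
v\ge s_1+s_2+45\log\ell_2+K-O(1).
\]
For large $K$ it follows that $e^{s_1+s_2}\le\kappa e^v$. By Proposition \ref{inc} and \eqref{upper}, $ds$ is incomplete.
\end{proof}

Corollary \ref{cor} follows, because an uncountable subset of $\Ch$ has infinitely many accumulation points.

\section{Stationary surfaces with four exceptional values in each component}\label{four}

Let $X_i=\Ch\setminus E_i$, where each $E_i$ has four points. Let $\pi_i:\D\to X_i$ be universal coverings, with deck groups $\Gamma_i$ in $\mathcal G=\operatorname{Aut}(\D)\cong PSL(2,\R)$. Suppose that $\psi_i:\D\to X_i$ satisfy \eqref{con}. Write $\tau_i$ for their deficits and $\ell_i=\ell_{E_i}\circ\psi_i$. In this section, constants depend on $E_1$ and $E_2$.

We use the following case of Ratner's theorem \cite{R}. \emph{The closure of an orbit of the diagonal subgroup in $(\Gamma_1\backslash\mathcal G)\times(\Gamma_2\backslash\mathcal G)$ is an orbit of finite volume of a closed connected subgroup containing the diagonal.}

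The diagonal is a maximal connected subgroup of $\mathcal G\times\mathcal G$. If the diagonal orbit of $(\Gamma_1g_1,\Gamma_2g_2)$ has finite volume, then $g_1^{-1}\Gamma_1g_1\cap g_2^{-1}\Gamma_2g_2$ is a lattice, so $X_1$ and $X_2$ are commensurable. Thus every diagonal orbit is dense when they are not commensurable.

\begin{lem}\label{gap}
Suppose that $E_2\ne\overline{E_1}$ and that $X_1,X_2$ are not commensurable. Then for every $L_1$ there is $\gamma>0$ such that $\tau_1+\tau_2\ge\gamma$ wherever $\ell_1,\ell_2\le L_1$.
\end{lem}

\begin{proof}
Suppose not. After composing with automorphisms of $\D$, we get pairs $(\psi_{1,n},\psi_{2,n})$ satisfying \eqref{con}, whose deficits at $0$ tend to zero and whose values at $0$ stay in compact subsets of $X_i$. Choose lifts whose values at $0$ stay in a compact set. By Montel's theorem and the Schwarz--Pick lemma, a subsequence converges locally uniformly to $(\pi_1g_1,\pi_2g_2)$ with $g_i\in\mathcal G$.

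Since $E_2\ne\overline{E_1}$, there is a finite point $w\in X_1$ with $\bar w\in X_2$ and $\lambda_{X_1}(w)\ne\lambda_{X_2}(\bar w)$. Indeed, one of these functions is unbounded near a point where the other is bounded. Choose $k_i\in\mathcal G$ with $\pi_1k_1(0)=w$ and $\pi_2k_2(0)=\bar w$. The map $\pi_1k_1-\overline{\pi_2k_2}$ vanishes at $0$, and its Jacobian there is
\[
|(\pi_1k_1)'(0)|^2-|(\pi_2k_2)'(0)|^2\ne0 .
\]
Such a zero persists under small perturbations.

The diagonal orbit of $(\Gamma_1g_1,\Gamma_2g_2)$ comes arbitrarily close to $(\Gamma_1k_1,\Gamma_2k_2)$. Hence $\pi_1g_1-\overline{\pi_2g_2}$ also has a nondegenerate zero. Then $\psi_{1,n}-\bar\psi_{2,n}$ has a zero for large $n$, contradicting \eqref{con}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Assume that both alternatives fail. Let $s_i$ be as in \eqref{upper}, and let $t_i$ be given by Lemma \ref{basic}(3). Then $s_i=\frac12t_i+\log\sqrt{\ell_i}+O(1)$. For constants $L\ge1$ and $K$, put
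\[
v=\sum_{i=1}^2\Big(\tfrac12t_i+\log(L+\sqrt{\ell_i})\Big)+K\ \ge\ s_1+s_2+K-O(1).
\]
By Lemma \ref{basic}(1), there is $C_1>0$ with $\Delta\sqrt{\ell_i}\le C_1-\frac14\ell_i^{-3/2}|\nabla\ell_i|^2$. Using $\Delta\log f\le\Delta f/f$, we find
\[
1-\Delta v\ge\Pi_1+\Pi_2-\frac{2C_1}L,\qquad
\Pi_i:=\frac{\tau_i}2+\frac{|\nabla\ell_i|^2}{4\ell_i^{3/2}(L+\sqrt{\ell_i})}.
\]

Let $L_1\ge L_0$ and $L\ge\sqrt{L_1}$. Where $\ell_i\ge L_1$, Lemma \ref{basic}(2) gives
\[
\Pi_i\ge\frac{\tau_i}2+\frac c4(1-\tau_i)\frac{\sqrt{L_1}}{2L}\ge c'\frac{\sqrt{L_1}}L,
\]
with $c'$ independent of $L_1$ and $L$. First fix $L_1$ so that $c'\sqrt{L_1}\ge3C_1$. Then take $\gamma$ from Lemma \ref{gap}, and fix $L\ge\max\{\sqrt{L_1},C_1,6C_1/\gamma\}$.

Now $\Pi_1+\Pi_2\ge3C_1/L$ everywhere, so $\Delta v\le1-\kappa$ with $\kappa=C_1/L$. For large $K$, Proposition \ref{inc} shows that $ds$ is incomplete. This contradiction proves the first assertion.

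For the second, note that $X_1$ has only countably many finite unramified coverings, each a compact Riemann surface with finitely many punctures. Normalize $E_2$ to contain $0,1,\infty$. A finite covering map from such a surface onto $X_2$ is a meromorphic function whose divisor is supported on the punctures and which equals $1$ at some puncture. There are only countably many such functions, and each determines $E_2$.
\end{proof}

\noindent{\bf Remark.} The commensurable case does occur. A minimal surface in $\R^3$ has $\psi_2=-1/\psi_1$, so Voss's examples realize every $E_1$, with $X_2\cong X_1$.

\section{Complete stationary surfaces with a bounded component}\label{bounded}

We now prove Theorem \ref{B}, looking for $\psi_1=e^X$ and $\psi_2=e^Y$. In this section $X$ and $Y$ denote holomorphic functions, $\D_r=\{|z|<r\}$, and Lipschitz constants refer to the Euclidean metric. We write
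\[
\xi=X-\bar Y,\qquad u=\re\xi,\qquad V=\im\xi,\qquad \beta=-\re Y,
\]
and
\[
\|\xi\|=\max\{|u|,\dist(V,2\pi\mathbb Z)\}.
\]
Then
\begin{equation}\label{margin}
\|\xi\|\ge\tfrac12\quad\Longrightarrow\quad|e^\xi-1|\ge c\,e^{u^+}.
\end{equation}
Call a pair of polynomials $(X,Y)$ \emph{admissible} if $\beta>0$ and $\|\xi\|>\frac12$ on $\overline\D$.

Given integers $m$ and $T$, let $\zeta_1,\dots,\zeta_m$ be the $m$-th roots of unity. Let $I_j$ be the arc of $\partial\D$ with centre $\zeta_j$ and length $2/T$. We first show that a large mass of $u^+$ on these arcs allows us to push the boundary far away. We then produce this mass while keeping $\beta>0$.

\subsection{Increasing the distance to the boundary}

\begin{lem}\label{far}
Let $\varphi$ be a harmonic polynomial, $0<r<1$ and $\ep>0$. The following holds for all sufficiently large $m$. Suppose that $T>10m$, $L\ge T$ and $\log L\le T/m$. Let $U\ge0$ be $L$-Lipschitz on $\overline\D$, with $\int_{I_j}U\,d\theta\ge1$ for every $j$.

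Then there are a harmonic function $\varphi'$ on $\D$ and $r'\in(r,1)$ such that $|\varphi'-\varphi|<\ep$ on $\overline{\D_r}$, and every path from $\partial\D_r$ to $\partial\D_{r'}$ has length at least $1$ in the metric $e^{\varphi'+U}|dz|$.
\end{lem}

\begin{proof}
For $\zeta\in\partial\D$, let $\varrho(\zeta)\le\pi/m$ be the arc distance to the nearest $\zeta_j$. Let $J_j$ be the arc on which $\zeta_j$ is nearest. Put
\[
f=A\Big(1+\log\frac1\varrho+\mathbf 1_{\{\varrho<4/T\}}\log L\Big),
\]
where $A$ will depend only on $\varphi$. The number $a=\int_{J_j}f\,d\theta$ is independent of $j$ and is at most $CA(\log m)/m$. So $a\le1$ for large $m$.

Choose $\theta_j\in(0,1]$ so that $g=\sum_j\theta_jU\mathbf 1_{I_j}$ has integral $a$ over each $I_j$. With $\mathcal P$ denoting the Poisson integral, set
\[
\varphi'=\varphi+\mathcal P[f]-\mathcal P[g].
\]
Since $f-g$ has integral zero over each $J_j$, we have $|\varphi'-\varphi|\le C_ra$ on $\overline{\D_r}$. This is less than $\ep$ for large $m$.

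For $\zeta\in\partial\D$, put $\omega=\varrho(\zeta)^2$ if $\varrho(\zeta)\ge3/T$, and $\omega=L^{-2}$ otherwise. Let $z\in\D$ satisfy $|z-\zeta|\le\omega$. We claim that, with absolute constants,
\begin{equation}\label{two}
\mathcal P[g](z)\le U(z)+C,\qquad \mathcal P[f](z)\ge A+cA\log\frac1\omega .
\end{equation}

For the first inequality, suppose that $\varrho=\varrho(\zeta)\ge3/T$. The nearest arc $I_j$ is at distance at least $c\varrho$ from $z$. For $k\ge2$, the $k$-th nearest is at distance at least $ck/m$. Hence $\mathcal P[g](z)\le Ca\varrho^2(\varrho^{-2}+m^2)\le C$.

Suppose instead that $\varrho<3/T$. Using $g\le U$ and $\mathcal P[\,|\cdot-z|^2](z)=1-|z|^2$, we get
\[
\mathcal P[g](z)\le U(z)+L\sqrt{1-|z|^2}\le U(z)+\sqrt2 .
\]

For the second inequality, consider the arc with centre $\zeta$ and length $4\omega$. Its harmonic measure at $z$ is at least an absolute constant. On this arc $f\ge A+\frac A4\log\frac1\omega$, and $f\ge A$ everywhere. This proves \eqref{two}.

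For $A$ large in terms of $\sup_\D|\varphi|$, \eqref{two} gives $e^{\varphi'+U}\ge2/\omega$ on $\D\cap\{|z-\zeta|\le\omega\}$. Note that $L^{-2}\le\omega<1-r$ for large $m$. Take $r'=1-\frac14L^{-2}$. A path from $\partial\D_r$ to $r'\zeta$ crosses the region $\omega/2\le|z-\zeta|\le\omega$, so its length is at least $1$.
\end{proof}

\subsection{Deformations of admissible pairs}

\begin{lem}\label{mass}
Let $(X,Y)$ be admissible, $m\ge1$, $0<r<1$ and $\ep>0$. There is a constant $C$ such that, for every sufficiently large integer $T$, there is an admissible pair $(X',Y')$ with the following properties:
\begin{enumerate}
\item[(1)] $|X'-X|+|Y'-Y|<\ep$ on $\overline{\D_r}$;
\item[(2)] the degrees of $X',Y'$ and their maximum moduli on $\overline\D$ are at most $T^C$;
\item[(3)] $\int_{I_j}\big(\re(X'-Y')\big)^+d\theta\ge1$ for every $j$.
\end{enumerate}
\end{lem}

\begin{proof}
All constants in this proof are independent of $T$.

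\emph{Step 1: reduction to $u(\zeta_j)>2$.} The set $\Omega=\{\xi\in\C:\|\xi\|>\frac12\}$ is open and connected. Choose a polynomial $f_j$ with
\[
f_j(\overline\D)\subset\Omega,\qquad f_j(0)=\xi(\zeta_j),\qquad \re f_j(1)>2 .
\]
It is obtained by rescaling and approximating a Riemann map onto a simply connected subdomain of $\Omega$ that contains $\xi(\zeta_j)$ and $3$. Add to $X$ the polynomial
\[
\sum_j\Big(f_j\big(2^{-k}(1+\bar\zeta_jz)^k\big)-f_j(0)\Big).
\]
As $k\to\infty$, the $j$-th term tends to $0$ uniformly outside any neighbourhood of $\zeta_j$. Near $\zeta_j$, the new function $\xi$ takes values close to $f_j(\overline\D)$. So for large $k$ the pair remains admissible, changes by less than $\ep/3$ on $\overline{\D_r}$, and has $u(\zeta_j)>2$.

\emph{Step 2: making $\beta$ large on $I_j$.} Consider
\[
K_T(z)=1+2\sum_{n=1}^{T-1}\Big(1-\frac nT\Big)z^n,
\]
whose real part on $\partial\D$ is the Fej\'er kernel. On $\overline\D$ we have $\re K_T\ge0$ and $|K_T|\le\min\{T,C/|1-z|\}$. Also $\re K_T(e^{i\theta})\ge cT$ for $|\theta|\le1/T$. Put
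\[
X_0=X,\qquad Y_0=Y-\gamma\sum_jK_T(\bar\zeta_jz).
\]
This increases $u$ and $\beta$. In fixed neighbourhoods of the $\zeta_j$ we still have $u>2$, and outside them the change is $O(\gamma)$.

Fix $\gamma>0$ small. Then the change on $\overline{\D_r}$ is less than $\ep/3$. Moreover, there are $d\in(\frac12,1)$ and $\beta_*>0$ such that $(X_0,Y_0)$ satisfies
\begin{equation}\label{start}
\|\xi\|\ge d\ \text{ and }\ \beta\ge\beta_*\ \text{ on }\overline\D,\qquad cT\le u,\beta\le CT\ \text{ on each }I_j .
\end{equation}
In particular we can fix an integer $n$, independent of $T$, with $n\int_{I_j}\beta\,d\theta\ge80$ for all $j$.

\emph{Step 3: a model process.} We define two moves on points $(X,Y)\in\C^2$ with $\beta>0$. Each depends on a parameter $w\in\overline\D$.

\begin{itemize}
\item \emph{The return move.} Let $H$ be a nonconstant polynomial with $H(0)=1$ and $\re H>0$ on $\overline\D$. The move is
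\[
(X,Y)\mapsto\big(X+a(H(w)-1),\,Y\big),\qquad a=\operatorname{sign}(u)\,(|u|-1)^+ .
\]
It fixes $\beta$ and is trivial if $|u|\le1$. Otherwise it replaces $|u|$ by $1+(|u|-1)\re H(w)$, and $V$ by $V+a\im H(w)$.

\item \emph{The crossing move.} Let $\chi:\R/2\pi\mathbb Z\to[0,1]$ be Lipschitz, with $\chi=0$ on $[-1,1]$ and $\chi=1$ on $[2,2\pi-2]$. The move is
\[
(X,Y)\mapsto(X+aw,\,Y-aw),\qquad a=\tfrac12\beta\chi(V).
\]
It fixes $V$ and replaces $u$ by $u+2a\re w$. It replaces $\beta$ by $\beta+a\re w\in[\frac12\beta,\frac32\beta]$.
\end{itemize}
Neither move decreases $\min\{\|\xi\|,1\}$.

Start at $(X_0(\zeta),Y_0(\zeta))$, with $\zeta$ uniformly distributed on $I_j$. Perform a return move followed by a crossing move, $n$ times in all, with independent parameters $w_1,\dots,w_{2n}$ uniformly distributed on $\partial\D$.

The polynomial $H_k$ used in the $k$-th return move is chosen inductively, independently of $T$. Before that move, \eqref{start} gives bounds
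\[
c_kT\le\beta\le C_kT,\qquad |u|\le C_kT .
\]
We require that $\re H_k\le c_k/(8C_k)$ on the half circle $\Gamma=\{|w|=1,\ \re w\le0\}$. A suitable convex combination of $1$ and some $K_N$ has this property. For large $T$, we then have $|u|\le\beta/4$ after the move whenever its parameter lies in $\Gamma$.

At every stage, $|u|\to\infty$ in probability as $T\to\infty$. This holds at the start, and return moves preserve it because $\min\re H_k>0$. Crossing moves preserve it because, for $|u|>2b$ and any $a\ge0$, the probability that $|u+2a\cos\theta|\le b$ is at most $C\sqrt{b/|u|}$.

The function $\im H_k$ is real analytic and nonconstant on $\Gamma$, so its distribution is absolutely continuous. By the Riemann--Lebesgue lemma, $V+a\im H_k(w)$ with $w\in\Gamma$ becomes equidistributed modulo $2\pi$ as $|a|\to\infty$, uniformly in $V$. Now $\frac12(1-\frac2\pi)>\frac16$. So, given a state with $|u|$ large enough, the return move leads with probability at least $\frac16$ to a state with
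\[
|u|\le\beta/4,\qquad \chi(V)=1 .
\]
From such a state the crossing move adds $\beta\cos\theta$ to $u$. This raises the conditional expectation of $u^+$ by at least
\[
\frac\beta{2\pi}\int_0^{2\pi}\big(\cos\theta-\tfrac14\big)^+d\theta>\frac\beta5 .
\]

All increments have conditional mean zero. Hence the expectation $\mathbb E\beta$ is constant, and by convexity no move decreases the conditional expectation of $u^+$. Since $\beta\asymp T$, the states with bounded $|u|$ contribute only $o(1)\,\mathbb E\beta$ to $\mathbb E\beta$. So each pair of moves increases $\mathbb Eu^+$ by at least $(\frac1{30}-o(1))\,\mathbb E\beta\ge\frac1{40}\mathbb E\beta$. By the choice of $n$, at the end of the process
\begin{equation}\label{gain}
|I_j|\;\mathbb Eu^+\ge2 .
\end{equation}

\emph{Step 4: realization by polynomials.} The $k$-th of the $2n$ moves has the form
\[
W\mapsto W+a_k(W)Q_k(w),\qquad W\in\C^2,
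\]
where $Q_k$ is a fixed $\C^2$-valued polynomial with $Q_k(0)=0$. On states of modulus $O(T)$, the function $a_k$ and its Lipschitz constant are $O(T)$.

Put $e=2n+2$ and $W_0=(X_0,Y_0)$. Suppose that $W_{k-1}$ is a polynomial map of size $O(T)$ on $\overline\D$, whose degree is bounded by a power of $T$. By Bernstein's inequality, the Lipschitz constant of $a_k\circ W_{k-1}$ on $\partial\D$ is bounded by a power of $T$. So this function is within $T^{-e}$ of a Laurent polynomial $\tilde a_k$ whose degree is bounded by a power of $T$. Define
\[
W_k(z)=W_{k-1}(z)+\tilde a_k(z)\,Q_k(z^{N_k}),
\]
where $N_k$ is a sufficiently high power of $T$ with $N_k\ge T^{2n+3}N_{k-1}$, and $N_0=1$. Then $W_k$ is again a polynomial map of the same kind. Writing $\zeta=z/|z|$, it satisfies
\[
W_k(z)=
\begin{cases}
W_{k-1}(z)+O(T^{-e}),&|z|\le1-N_k^{-1/2},\\[2pt]
W_{k-1}(\zeta)+a_k(W_{k-1}(\zeta))\,Q_k(z^{N_k})+O(T^{-e}),&1-N_k^{-1/2}\le|z|\le1 .
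\end{cases}
\]
In the first region $|z|^{N_k/2}$ is smaller than any power of $1/T$. In the second, $W_{k-1}$ and $\tilde a_k$ differ by $O(T^{-e})$ from their values at $\zeta$.

Let $(X',Y')=W_{2n}$. By \eqref{start} and the properties of the moves, on $\overline\D$ we have
\[
\|\xi\|\ge d-O(T^{-e}),\qquad \beta\ge2^{-n}\beta_*-O(T^{-e}).
\]
So for large $T$ this pair is admissible and satisfies (1) and (2).

It remains to check (3). Each move multiplies errors by $O(T)$. Hence for $\zeta\in I_j$, the point $W_{2n}(\zeta)$ differs by $O(T^{-2})$ from the final state of the model process with $w_k=\zeta^{N_k}$. In the model, the final value of $u^+$ is a function of $(\zeta,w_1,\dots,w_{2n})$ whose size and Lipschitz constant are $O(T^{2n+2})$. Average it over the periods of $\zeta^{N_{2n}}$, then over those of $\zeta^{N_{2n-1}}$, and so on. This shows that
\[
\int_{I_j}\big(\re(X'-Y')\big)^+d\theta=|I_j|\,\mathbb Eu^++O\Big(T^{-2}+T^{2n+2}\sum_k\frac{N_{k-1}}{N_k}\Big).
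\]
The error is $O(1/T)$, and (3) follows from \eqref{gain}.
\end{proof}

\subsection{The complete surface}

\begin{proof}[Proof of Theorem \ref{B}]
Start with the admissible pair $(X_1,Y_1)=(i\pi-1,-1)$, the harmonic polynomial $\varphi_1=0$ and $r_1=\frac12$. Put $\ep_n=2^{-n-3}$.

Given $X_n,Y_n,\varphi_n,r_n$, choose $m$ by Lemma \ref{far} for $\varphi_n,r_n,\ep_n$. Then choose $(X_{n+1},Y_{n+1})$ by Lemma \ref{mass}, with $T$ large. By Bernstein's inequality, $U=u_{n+1}^+$ is $L$-Lipschitz with $L$ a fixed power of $T$. So for large $T$, Lemma \ref{far} applies and gives $\varphi'$ and $r'$.

Choose $r_{n+1}\in(r',1)$ with $r_{n+1}>1-\ep_n$. Choose a harmonic polynomial $\varphi_{n+1}$ within $\ep_n$ of $\varphi'$ on $\overline{\D_{r_{n+1}}}$.

The sequences converge locally uniformly on $\D$ to holomorphic functions $X,Y$ and a harmonic function $\varphi$. The limits satisfy $\re Y\le0$ and $\|X-\bar Y\|\ge\frac12$. On $\overline{\D_{r_{n+1}}}$, the function $\varphi+u^+$ differs by at most $1$ from the function $\varphi'+U$ of the $n$-th step. Hence every path from $\partial\D_{r_n}$ to $\partial\D_{r_{n+1}}$ has length at least $e^{-1}$ in the metric $e^{\varphi+u^+}|dz|$. This metric is therefore complete.

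Let $\varphi^*$ be a harmonic conjugate of $\varphi$, and put
\[
\psi_1=e^X,\qquad\psi_2=e^Y,\qquad dh=e^{\varphi+i\varphi^*-Y}dz .
\]
By \eqref{margin},
\[
|\psi_1-\bar\psi_2|\,|dh|=|e^\xi-1|\,e^{\varphi}|dz|\ge c\,e^{\varphi+u^+}|dz| .
\]
So these data satisfy \eqref{con} and define a complete space-like stationary immersion of $\D$. The disc carries no complete flat conformal metric, so the surface is nonflat and both $\psi_i$ are nonconstant. Finally, $\psi_1$ omits $0$ and $\infty$, and $|\psi_2|<1$ by the maximum principle.
\end{proof}

\noindent{\bf Remark.} By Corollary \ref{cor}, the component $\psi_1$ of this surface takes every value other than $0$ and $\infty$. Thus the largest number of values that one component of the Gauss map of a nonflat complete surface can omit, when the other is nonconstant and not dense, is three in $\R^4$ and two in $\R^{3,1}$.

\end{document}
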